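# Lie algebras of finite coclass in characteristic zero, and Millionshchikov's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Millionshchikov's conjecture that, in characteristic zero, there are exactly three graded Lie algebras of maximal class of type $n$ for each $n\ge2$. It was known for $n\le3$. We then remove the grading and allow any finite coclass. Modulo a finite-dimensional ideal, an infinite-dimensional pro-nilpotent Lie algebra of finite coclass is either metabelian or one of an explicit list of algebras of formal vector fields on the line.

## 1. Introduction

Let $L^i$ denote the lower central series of a Lie algebra $L$. An infinite-dimensional residually nilpotent Lie algebra has *coclass* $\sum_{i\ge1}(\dim L^i/L^{i+1}-1)$. It has *maximal class* if its coclass is $1$.

An *algebra of type* $n\ge2$ is a graded Lie algebra with basis $e_1,e_n,e_{n+1},\dots$, where $\deg e_i=i$ and $[e_1,e_i]=e_{i+1}$ for $i\ge n$. It has maximal class. Over a field $F$ of characteristic zero there are three standard examples.

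- $\mathfrak m_0^n$: all other products of basis elements vanish.
- $\mathfrak m_n$: in addition $[e_n,e_i]=e_{n+i}$ for $i>n$, and the remaining products vanish.
- $W^n$: the span of $E_1,E_n,E_{n+1},\dots$ in the Witt algebra, where $[E_i,E_j]=(j-i)E_{i+j}$.

Millionshchikov [Mi] conjectured that there are no others. We use the formulation of [BKT, §3]; see also Remark 4.

### Previous results

Vergne [V] classified the graded algebras of maximal class generated in degree $1$. Shalev and Zelmanov [SZ] proved analogues of the coclass conjectures for graded Lie algebras generated in degree $1$.

The case $n=2$ of the conjecture is due to Fialowski [F]; see also [SZ]. Barron, Kerner and Tvalavadze [BKT] proved the case $n=3$, and they report computer calculations of Vaughan-Lee for $n=3,4$. For general $n$ they characterized $\mathfrak m_0^n$ by the conditions $[e_i,e_{i+1}]=0$ for $n\le i\le2n$. Tvalavadze [T] treated algebras with polynomial multiplication. Whether there are insoluble Lie algebras of maximal class other than the $W^n$ is recorded as open in [BKT, §3].

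### New results

**Theorem A.** *Over a field of characteristic zero, every algebra of type $n\ge2$ is isomorphic, as a graded algebra, to $\mathfrak m_0^n$, $\mathfrak m_n$ or $W^n$.*

Every residually nilpotent algebra of finite coclass is dense in its completion $\varprojlim L/L^i$. We therefore state the ungraded results for complete, or *pro-nilpotent*, algebras, and take the $L^i$ to be closed. Put $\widehat W_{\ge n}=\prod_{i\ge n}FE_i$ and
$$\widehat W^n=FE_1\oplus\widehat W_{\ge n}\quad(n\ge2),\qquad \widetilde W^n=F(E_1+E_2)\oplus\widehat W_{\ge n}\quad(n\ge3).$$

**Theorem B.** *Let $L$ be an infinite-dimensional pro-nilpotent Lie algebra of finite coclass over a field of characteristic zero. Then one of the following holds.*

1. *Some $L^m$ is abelian, and $[L^2,L^2]$ is finite-dimensional.*
2. *There is a finite-dimensional ideal $Z$ such that $L/Z$ is isomorphic to some $\widehat W^n$ or $\widetilde W^n$.*

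**Corollary C.** *In characteristic zero, an infinite-dimensional pro-nilpotent Lie algebra of maximal class is either metabelian or isomorphic to exactly one of the algebras $\widehat W^n$ $(n\ge2)$ and $\widetilde W^n$ $(n\ge3)$.*

### Method

We carry over to characteristic zero the method that Avitabile and Mattarei [AM] used for diamond distances in Nottingham algebras. It has two ingredients.

- A sandwich element $y$, together with a derivation of the form $(\operatorname{ad}x)^{p^r}$, controls the runs of homogeneous components centralized by $y$.
- A whole family of Jacobi relations is read as a condition on the coefficients of a polynomial $(1+z)^kg(z)$.

We try to reduce an algebra of type $n$ modulo large primes. If the reduction exists, we construct a sandwich in it, and the resulting long runs force the original algebra to be soluble. If it does not exist, the first pole of the structure constants provides a polynomial $g$. The Jacobi identities near that pole become linear and lead to the Witt algebra.

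The gap arguments in Section 3 go back to the theory of constituents in [CMN], and the use of $(\operatorname{ad}e_1)^p$ resembles the deflation introduced there. The polynomial viewpoint also appears in [Ma, MU]. The modular classification in [MU] assumes a long first constituent, so it does not cover the reductions needed here. The proofs of the three results above use no earlier classification.

## 2. Structure constants

For an algebra of type $n$ over any field, write $[e_i,e_j]=c(i,j)e_{i+j}$ for $i,j\ge n$. The function $c$ is alternating, and the Jacobi identity amounts to
$$c(i,j)=c(i+1,j)+c(i,j+1),\tag{P}$$
$$c(j,k)\,c(i,j+k)-c(i,k)\,c(j,i+k)=c(i,j)\,c(i+j,k).\tag{J}$$
Put $\nabla f(k)=f(k)-f(k+1)$. Then (P) says $c(i+1,\cdot)=\nabla c(i,\cdot)$, so
$$c(i+m,k)=\sum_{s=0}^m(-1)^s\binom ms c(i,k+s).\tag{B}$$
In the basis $e_1=E_1$, $e_i=(i-2)!\,E_i$, the structure constants of $W^n$ are
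$$w(i,j)=(j-i)\frac{(i-2)!\,(j-2)!}{(i+j-2)!}.$$

"For large $i,j$" will mean "whenever both $i$ and $j$ exceed some bound". The main step is the following statement, proved in Sections 4 and 5.

**Proposition 1.** *In characteristic zero there is $\lambda\in F$, possibly zero, such that $c(i,j)=\lambda w(i,j)$ for large $i,j$.*

## 3. A sandwich in characteristic $p$

**Proposition 2.** *For an algebra of type $n$ in characteristic $p>n$, the sequence $(c(p+1,k))_{k\ge n}$ contains $p-2$ consecutive zeros.*

*Proof.* Let $M$ be the span of the $e_i$ with $i\ge n$. Let $T$ and $D_i$ be the restrictions of $\operatorname{ad}e_1$ and $\operatorname{ad}e_i$ to $M$. Then $\tau=T^p$ is a derivation of $M$, that is,
$$c(i,j)=c(i+p,j)+c(i,j+p).\tag{1}$$
Put $\gamma=c(p,2p)$ and consider the derivation $y=D_p-\gamma\tau$. We have
$$ye_k=\eta_ke_{k+p},\qquad \eta_k=c(p,k)-\gamma .$$
For $a\ge1$ put $\nu_a=\eta_{(a+1)p}$ and
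$$y_a=(\operatorname{ad}\tau)^ay=\sum_s(-1)^s\binom as\tau^{a-s}y\tau^s=D_{(a+1)p}.$$
Then $[y,y_a]=\nu_ay_{a+1}$. Our choice of $\gamma$ gives $\nu_1=0$. Applying $[y,y_1]=0$ to $e_k$ yields
$$\eta_{k+2p}(2\eta_k-\eta_{k+p})=\eta_k\eta_{k+p}.\tag{2}$$

*Step 1: $\eta_{p+1}=0$.* Add (1) at $(p,p+1)$ to (P) at $(p,2p)$. This gives $c(p,p+1)+\gamma=2c(p,2p+1)$, so $\eta_{p+1}=2\eta_{2p+1}$. If $\eta_{p+1}\ne0$, then (2) gives inductively $a\,\eta_{ap+1}=\eta_{p+1}$ for $1\le a\le p$. This is absurd for $a=p$.

*Step 2: $y^2=0$.* By Step 1, $[T,y]=D_{p+1}$ commutes with $y$. Hence $[T,y^p]=pD_{p+1}y^{p-1}=0$. Since $y^pe_{2p}=0$ and $T$ is injective, we get $y^pe_n=0$, and so $y^p=0$. If $\eta_k\eta_{k+p}\ne0$ for some $k$, then (2) gives $\eta_{k+ap}\neq0$ for all $a\ge0$. This contradicts $y^p=0$.

*Step 3: $[y,y_a]=0$ for $1\le a\le p$.* Suppose that $m\ge2$ is least with $\nu_m\ne0$. Then $\nu_{m+1}=0$ by Step 2. From $y_ae_{(a+1)p}=0$ we obtain
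$$\sum_s(-1)^s\binom as\nu_{a+s}=0 .$$
If $m=2a$, this says $\nu_m=0$, a contradiction. If $m=2a-1$, it says $a\nu_m=0$. Thus $m\ge2p-1>p$.

*Step 4: $y\tau^my=0$ for $0\le m\le p-2$.* We use induction, the case $m=0$ being Step 2. Let $m\ge1$ and suppose that $\eta_k\eta_{k+(m+1)p}\ne0$. Then $\eta_{k+p}=\eta_{k+(m+2)p}=0$ by Step 2. Apply
$$0=[y,y_{m+1}]=\sum_s(-1)^s\binom{m+1}s\bigl(y\tau^{m+1-s}y\tau^s-\tau^{m+1-s}y\tau^sy\bigr)$$
to $e_k$. By these two vanishings and the induction hypothesis, only the term $\tau y\tau^my$ survives. Hence $(m+1)\eta_k\eta_{k+(m+1)p}=0$, a contradiction.

By Step 4, any $p^2$ consecutive terms $\eta_k$ include at most one nonzero term in each residue class modulo $p$. So they include at least $p^2-p$ zeros, in at most $p+1$ runs. One run has length at least $p-1$. Finally, $c(p+1,k)=\eta_k-\eta_{k+1}$. ∎

## 4. Reduction modulo large primes

We now prove Proposition 1. We may replace $F$ by the countable subfield generated by the $c(i,j)$.

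Enumerate $F^\times=\{x_1,x_2,\dots\}$. For each $N$, choose a maximal ideal of $\mathbb Z[x_1^{\pm1},\dots,x_N^{\pm1}]$. Its residue field is finite, of characteristic $p_N$ say. By Chevalley's extension theorem, some valuation ring $\mathcal O_N$ of $F$ dominates the localization at that ideal. Each element of $F^\times$ is a unit of $\mathcal O_N$ for large $N$. In particular $p_N\to\infty$.

Fix a nonprincipal ultrafilter on the indices $N$; "almost all" refers to it. The ultraproduct $\mathcal O$ of the $\mathcal O_N$ is a valuation ring of the ultrapower of $F$, and it contains $F$. Write $|\cdot|$ for its valuation, written multiplicatively. Write $u\mapsto\bar u$ for reduction to its residue field $K$, which is an extension of $F$.

The function $c$ extends to arguments $\ge n$ in the ultrapower of $\mathbb Z$. It still satisfies (P) and (J), and it satisfies (B) for ordinary integers $m$. Let $p=(p_N)$, an infinite integer. In this section and the next, all integer variables other than $p$ and $l$ are ordinary integers.

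There are two cases. Either all $c(i,j)$ lie in $\mathcal O_N$ for almost all $N$, or this fails for almost all $N$.

**Lemma 3.** *In the first case, $c(i,j)=0$ for large $i,j$.*

*Proof.* For almost all $N$, reduction gives an algebra of type $n$ in characteristic $p_N>n$. Put $a(i,j)=\bar c(i,p+j)$. By (1),
$$c(i,j)=a(i,j)-a(j,i)\qquad(i,j\ge n).\tag{3}$$

Write $\sigma=\bar c(p+1,\cdot)$. In each reduction, take the run of zeros from Proposition 2 and extend it to the left as far as possible. We obtain a possibly infinite integer $l\ge n-1$ such that $\sigma(l+s)=0$ for all $s\ge1$, and either $l=n-1$ or $\sigma(l)\ne0$. By (B),
$$\bar c(p+j,l+s)=0\qquad(j,s\ge1).\tag{4}$$
If $l$ is finite, (3) and (4) give $c(i,j)=0$ for $i,j>l$.

Suppose that $l$ is infinite. By (B), there is $\mu\in K$ such that for all $j\ge1$,
$$\bar c(p+j,l)=\sigma(l),\qquad \bar c(p+j,l-1)=-(j+\mu)\sigma(l).$$
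Apply (J) to $(i,p+j,l)$ and to $(i,p+j,l-1)$, using (4). After cancelling $\sigma(l)$ we get
$$\bar c(i,p+l+j)=a(i,j),\qquad (j+\mu)\,\bar c(i,p+l+j-1)=(i+j+\mu)\,a(i,j).$$
Thus $(j+\mu)a(i,j-1)=(i+j+\mu)a(i,j)$ for $j\ge2$.

Choose $j_0\ge n$ such that $j+\mu\neq0$ for all $j\ge j_0$. Then there are $\lambda_i\in K$ with
$$a(i,j)=\frac{\lambda_i}{(j+\mu+1)\cdots(j+\mu+i)}\qquad(i\ge n,\ j\ge j_0).$$
By (P), $\lambda_{i+1}=i\lambda_i$. If all $\lambda_i$ vanish, (3) finishes the proof.

Otherwise no $\lambda_i$ vanishes. For $k\ge j_0$, the product $a(j,k)a(i,j+k)$ is symmetric in $i$ and $j$. So (J) at $(i,j,p+k)$ gives $c(i,j)a(i+j,k)=0$, and hence $c=0$. ∎

## 5. The first pole

Assume now the second case. By (B), for almost all $N$ there is a least $l_N$ with $c(n,l_N)\notin\mathcal O_N$. The integer $l=(l_N)$ is infinite, because $F\subseteq\mathcal O$. For $k\in\mathbb Z$ and $i\ge n$ put
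$$b(i,k)=c(i,l+k),\qquad\beta_k=b(n,k).$$
Then $|\beta_k|\le1$ for $k<0$, and $|\beta_0|>1$. Formula (B) gives
$$b(i,h+n-i)=(-1)^{i-n}\sum_{s\ge0}(-1)^s\binom{i-n}s\beta_{h-s}.\tag{5}$$

### 5.1. The dominant part of the pole has width at most $n$

Let $R=\max(|\beta_0|,\dots,|\beta_{n-1}|)$. We claim that $|\beta_h|<R$ for all $h\ge n$.

Otherwise, take the least $h\ge n$ with $|\beta_h|\ge R$. Then $|\beta_k|\le|\beta_h|$ for all $k\le h$. For $i>h$, identity (J) at $(i,n,l+h-i)$ reads
$$\beta_{h-i}\,b(i,h+n-i)-b(i,h-i)\,\beta_h=c(i,n)\,b(i+n,h-i).$$
By (5), the first term and the right side have valuation at most $|\beta_h|$. Hence $b(i,h-i)\in\mathcal O$. By (5) again, the polynomial
$$\sum_{s=0}^{h-n}(-1)^s\binom{i-n}s\beta_{h-n-s}$$
in $i$ takes values in $\mathcal O$ for all $i>h$. Its $(h-n)$-th difference is $\pm\beta_0\notin\mathcal O$. This contradiction proves the claim.

### 5.2. Linear equations for $c$

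Choose $\pi$ with $|\pi|=R$, and let $r_k$ be the residue of $\beta_k/\pi$. By the claim, $g(z)=\sum_k(-1)^kr_kz^k$ is a nonzero polynomial of degree less than $n$. Write $g(z)=\sum_{m=1}^ng_m(1+z)^{n-m}$. For $d\ge0$, let $f_d(i)$ be the coefficient of $z^d$ in $(1+z)^{i-n}g(z)$, so that
$$f_d(i)=\sum_{m=1}^ng_m\binom{i-m}d .$$
By (5), the residue of $b(i,d+n-i)/\pi$ is $(-1)^{i-n+d}f_d(i)$.

Formula (5) also shows that $b(i,n-i-j)\in\mathcal O$ for $j\ge1$. Let $\alpha(i,j)$ be $(-1)^i$ times its residue. Take (J) at $(i,j,l+d+n-i-j)$, divide by $\pi$, and reduce. For $i,j\ge n$ and $0\le d<\min(i,j)$ we obtain
$$\alpha(j,i-d)f_d(i)-\alpha(i,j-d)f_d(j)=c(i,j)f_d(i+j).\tag{6}$$

To eliminate $\alpha$, define two commuting operators on functions of $(d,i,j)$:
$$\begin{aligned}(XA)(d,i,j)&=(i+1)A(d,i,j)-(d+1)A(d+1,i+1,j),\\ (YA)(d,i,j)&=(j+1)A(d,i,j)-(d+1)A(d+1,i,j+1).\end{aligned}$$
We use the identity $(d+1)\binom{x+1}{d+1}=(x+1)\binom xd$. It shows that $\alpha(j,i-d)\binom{i-m}d$ is an eigenfunction of $X$ with eigenvalue $m$. Likewise $\alpha(i,j-d)\binom{j-m}d$ is an eigenfunction of $Y$ with eigenvalue $m$.

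Put $Q(x)=\prod_{m=1}^n(x-m)$. Then $Q(X)Q(Y)$ kills the left side of (6). It therefore kills the right side at all points with $0\le d<n$ and $i,j\ge2n$, since every value involved lies in the range of (6).

On functions of $(i,j)$ define commuting operators
$$\partial_1u(i,j)=(i+1)u(i,j)-u(i+1,j),\qquad \partial_2u(i,j)=(j+1)u(i,j)-u(i,j+1),$$
and put
$$(\Phi_mu)(d,i,j)=\frac{u(i,j)}{(i+j-m)!}\binom{i+j-m}d .$$
The same binomial identity gives $X\Phi_m=\Phi_m\partial_1$ and $Y\Phi_m=\Phi_m\partial_2$. The right side of (6) is $\sum_mg_m\Phi_mu_m$, where $u_m(i,j)=(i+j-m)!\,c(i,j)$. Hence
$$\sum_{m=1}^ng_m\Phi_m\bigl(Q(\partial_1)Q(\partial_2)u_m\bigr)=0\qquad(0\le d<n,\ \ i,j\ge2n).$$

For fixed $i,j$, the matrix $\left(\binom{i+j-m}d\right)$, with $1\le m\le n$ and $0\le d<n$, is invertible by Vandermonde's determinant. Choose $m$ with $g_m\ne0$. Then $Q(\partial_1)Q(\partial_2)u_m=0$. Moreover, (P) says $(\partial_1+\partial_2)u_m=(m+1)u_m$. We conclude that
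$$Q(m+1-\partial_2)\,Q(\partial_2)\,u_m=0\qquad(i,j\ge2n).\tag{7}$$

For fixed $i$, this is a linear recurrence in $j$ of order $2n$ with leading coefficient $\pm1$. Its solutions, up to equality for large $j$, form a space of dimension at most $2n$. The roots of $Q(m+1-x)Q(x)$ are integers of multiplicity at most two. With $H_j=1+\frac12+\dots+\frac1j$, we have
$$(\partial_2-s)\,(j-s)!=0,\qquad(\partial_2-s)\bigl((j-s)!\,H_{j-s}\bigr)=-(j-s)!\,.$$
These eigenfunctions and generalized eigenfunctions supply $2n$ independent solutions of (7). Consequently, for each $i\ge2n$ there are rational functions $A_i,B_i$ over $K$ such that
$$c(i,k)=A_i(k)+B_i(k)H_k\quad\text{for large }k.\tag{8}$$

### 5.3. Leading terms

Identify sequences that agree for large $k$. The sequences $k^aH_k^e$ are linearly independent over $\mathbb Q$, because $H_k\sim\log k$. They take rational values, so they remain independent over $K$. We may therefore compute with (8) in the polynomial ring $K(k)[H]$, where the shift sends $k$ to $k+1$ and $H$ to $H+1/(k+1)$.

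Expand elements of this ring in $K[H]((k^{-1}))$. The *order* of a nonzero element is the least exponent of $k^{-1}$ that occurs. Its *leading term* is the term of that order with the highest power of $H$. For a polynomial $P$,
$$\nabla\bigl(P(H)k^{-r}\bigr)=\bigl(rP(H)-P'(H)\bigr)k^{-r-1}+\text{terms of higher order}.$$
So $\nabla$ raises the order by at least one. If the order $r$ is nonzero, $\nabla$ multiplies the leading term by $r/k$.

Let $C_i=A_i+B_iH$, so that $C_{i+1}=\nabla C_i$. If some $C_i$ is zero, (B) gives Proposition 1 with $\lambda=0$. Otherwise the orders of the $C_i$ are eventually positive. There are then $\rho\in\mathbb Z$, $e\geq 0$ and $\lambda\in K^\times$ such that, for large $i$, the leading term of $C_i$ is
$$\lambda\,(i+\rho-1)!\,H^ek^{-i-\rho}.$$

The shift by $j$ is $(1-\nabla)^j$. So for large $i,j$, identity (J) becomes
$$iC_iC_{j+1}-jC_jC_{i+1}+(\text{terms of order}\ge i+j+2\rho+2)=c(i,j)\,C_{i+j}.$$
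If $\rho=0$, the left side has no term of order $i+j$, which is the order of $C_{i+j}$. Thus $c(i,j)=0$ for large $i,j$.

If $\rho\ne0$ and $i\ne j$, the left side has leading term
$$\lambda^2\rho\,(i-j)\,(i+\rho-1)!\,(j+\rho-1)!\,H^{2e}k^{-i-j-2\rho-1}.$$
Comparing it with the right side gives $\rho=-1$, $e=0$ and $c(i,j)=\lambda w(i,j)$. In particular $\lambda\in F$.

Together with Lemma 3, this proves Proposition 1. ∎

## 6. Proof of Theorem A

Put $c'=c-\lambda w$. This function is alternating, satisfies (P), and vanishes for $i,j\ge N$, say. By (P), there are polynomials $P_i$ $(i\ge n)$ with
$$c'(i,k)=P_i(k)\quad(k\ge N),\qquad P_{i+1}=\nabla P_i .$$
We observe that
$$P_m=0\ \Longrightarrow\ c'(i,j)=0\text{ for all }i,j\ge m.\tag{9}$$
Indeed, (P) gives $c'(i,j)=\sum_s\binom{2N}sc'(i+s,j+2N-s)$. In each summand both arguments are at least $m$, and one is at least $N$.

*Suppose $\lambda=0$.* If $P_n$ is not constant, some $P_i$ has degree one, with leading coefficient $\kappa\ne0$. Then $P_{i+1}=-\kappa$ and $P_{2i+1}=0$. Identity (J) at $(i,i+1,k)$, with $k\ge N$, gives $(i+1)\kappa^2=0$, a contradiction.

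So $P_{n+1}=0$. By (9) and (P), $c(i,j)=0$ for $i,j>n$, and $c(n,j)$ is constant for $j>n$. After rescaling, the algebra is $\mathfrak m_0^n$ or $\mathfrak m_n$.

*Suppose $\lambda\neq0$.* If $P_n\ne0$, some $P_i$ is a nonzero constant. Both $e_k\mapsto c(i,k)e_{i+k}$ and $e_k\mapsto\lambda w(i,k)e_{i+k}$ are derivations of the span of the $e_k$ with $k\ge N$. Taking their difference shows that $e_k\mapsto e_{i+k}$ is a derivation. That is,
$$w(j,k)-w(j,k+i)=w(j+i,k)\qquad(j,k\ge N).$$
As rational functions of $k$, the two sides have degrees $-j$ and $1-i-j$. This is impossible, since $i\ge2$.

Hence $P_n=0$, and $c=\lambda w$ by (9). After rescaling, the algebra is $W^n$. ∎

**Remark 4.** Other gradings give no further algebras. Let $L$ be any positively graded algebra of maximal class in characteristic zero. By Vergne's theorem [V], $\bigoplus L^i/L^{i+1}$ has an abelian ideal of codimension one. Hence $L$ has homogeneous generators $x,y$ such that $x$ and the elements $(\operatorname{ad}x)^ky$ form a basis. If $\deg x\nmid\deg y$, the latter elements commute for degree reasons. If $\deg x=\deg y$, Vergne's theorem applies to $L$ itself. In both cases $L$ is $\mathfrak m_0^2$ with another grading. Otherwise, dividing all degrees by $\deg x$ makes $L$ an algebra of type $n\ge2$.

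## 7. Two lemmas for the ungraded case

From now on $F$ has characteristic zero. Let $W_{\ge N}$ be the span of the $E_i$ with $i\ge N$.

Part (a) of the next lemma is known; see [B]. The substitution of the index $0$ in the proof is the usual homotopy given by the grading element $E_0$.

**Lemma 5.** *Let $N,s\ge1$.*

*(a) Every derivation of $W_{\ge N}$ of degree $s$ is a multiple of $\operatorname{ad}E_s$.*

*(b) Every $2$-cocycle of degree $s$ on $W_{\ge N}$, with adjoint coefficients, is the coboundary of a linear map of degree $s$.*

*Proof.* Represent cochains by functions, through $E_i\mapsto g(i)E_{i+s}$ and $(E_i,E_j)\mapsto\psi(i,j)E_{i+j+s}$. Up to sign, the differentials are
$$\delta g(i,j)=(j-i)g(i+j)-(j+s-i)g(j)-(j-i-s)g(i),$$
$$\delta\psi(i,j,k)=\sum_{\rm cyclic}\bigl((j-i)\psi(i+j,k)+(k-i-j-s)\psi(i,j)\bigr).$$
Let $S_1,S_2,S_3$ be the shifts in $i,j,k$. Put $\Delta_r=S_r-1$ and $\Delta=-\nabla$. A direct calculation gives
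$$\Delta_1\Delta_2\bigl((j-i)g(i+j)\bigr)=(j-i)(\Delta^2g)(i+j).\tag{10}$$

(a) Apply $\Delta_1^2\Delta_2^2$ to $\delta g=0$. By (10), $g$ agrees with a polynomial $G$ at large arguments. Then $\delta G=0$ identically. Putting $i=0$ gives $sG(j)=-(j-s)G(0)$, so $G$ represents a multiple of $\operatorname{ad}E_s$. After subtracting it, $g(j)=0$ for large $j$. Now $\delta g(i,j)=0$, with $j$ large, gives $g(i)=0$ for all $i$.

(b) Let $\delta\psi=0$. The operator
$$\Delta_1^2\Delta_2^2(S_1-S_2)^2(S_1-S_3)^2(S_2-S_3)^2$$
kills each of the six terms of $\delta\psi$ other than $(k-i-j-s)\psi(i,j)$. So it kills that term too. Taking the coefficient of $k$, we get $(S_1-S_2)^2\Delta_1^4\Delta_2^4\psi=0$.

Thus $\Delta_1^4\Delta_2^4\psi$ is affine on each line $i+j=\text{const}$. It is alternating, so it equals $(j-i)h(i+j)$ for some $h$. Choose $g$ with $\Delta^8g=h$ and subtract $\delta g$ from $\psi$. By (10), we now have $\Delta_1^4\Delta_2^4\psi=0$. Since $\psi$ is alternating, there are functions $q_a$ with
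$$\psi(i,j)=\sum_{a=0}^3\bigl(q_a(i)j^a-q_a(j)i^a\bigr).$$

Substitute this in $\delta\psi=0$. Apart from $(j-i)\sum_aq_a(i+j)k^a$, every term is a polynomial of degree at most $4$ in $i$ or in $j$. Applying $\Delta_1^5\Delta_2^5$ and (10) shows that each $q_a$ is eventually a polynomial.

So $\psi$ agrees for large $i,j$ with a polynomial $\Psi$, and $\delta\Psi=0$ identically. Putting $k=0$ gives $s\Psi=\delta G$, where $G(i)=\Psi(i,0)$. After subtracting a coboundary, we may assume that $\psi(i,j)=0$ for $i,j\ge N'$.

For $N\le i<N'$, the cocycle identity now says that $\psi(i,\cdot)$ is a derivation of $W_{\ge N'}$ of degree $i+s$. By (a), $\psi(i,k)=-(k-i-s)g(i)$ for $k\ge N'$, for some scalar $g(i)$. Extend $g$ by zero and subtract $\delta g$. Then $\psi(i,k)=0$ whenever $k\ge N'$. Finally, $\delta\psi(i,j,k)=0$ with $k$ large gives $\psi(i,j)=0$ for all $i,j$. ∎

Let $\mathcal D$ be the associative algebra of formal series $\sum_{a\ge0}t^aP_a(\theta)$, where the $P_a$ are polynomials and $P(\theta)t=tP(\theta+1)$. Write $\operatorname{lt}A$ for the nonzero term of $A$ with the lowest power of $t$.

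Call $A$ *plain of order $a$* if $a\ge1$ and $\operatorname{lt}A\in F^\times t^a$. If $A$, $B$ and $[A,B]$ are plain, put
$$\omega(A,B)=\frac{\operatorname{lt}[A,B]}{\operatorname{lt}A\,\operatorname{lt}B}.$$
This is a nonzero monomial in $t$ of positive degree.

**Lemma 6.** *Let $A,B,C$ be plain of orders $a,b,c$, and suppose that their three commutators are plain. Let $e$ be the least of the degrees of $\omega(A,B)$, $\omega(B,C)$ and $\omega(C,A)$. Then*
$$a\,\omega(B,C)+b\,\omega(C,A)+c\,\omega(A,B)\equiv0\pmod{t^{e+1}}.$$

*Proof.* Scale $A,B,C$ to have leading coefficient $1$. We have
$$[t^a,t^rP(\theta)]=t^{a+r}\bigl(P(\theta)-P(\theta+a)\bigr).$$
The map $P(\theta)\mapsto P(\theta)-P(\theta+a)$ is surjective, and its kernel is $F$. As in Schur's normalization of differential operators, we can conjugate successively by elements $1+t^rP(\theta)$, for $r=1,2,\dots$, to make $A=t^a$. This changes no leading terms.

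Let $u$ and $v$ be the coefficients of $t^e$ in $\omega(A,B)$ and $\omega(A,C)$. Then
$$B=f(t)-\tfrac ua\,t^{b+e}\theta+O(t^{b+e+1}),\qquad C=h(t)-\tfrac va\,t^{c+e}\theta+O(t^{c+e+1}),$$
where $f,h\in F[t]$ have lowest terms $t^b$ and $t^c$. Since $e\ge1$,
$$[B,C]=\tfrac{bv-cu}a\,t^{b+c+e}+O(t^{b+c+e+1}).$$
This is the assertion. ∎

## 8. Proofs of Theorem B and Corollary C

Let $L$ be as in Theorem B. Then $\dim L^i/L^{i+1}=1$ for large $i$. Call $x\in L$ *uniform* if $[x,L^i]+L^{i+2}=L^{i+1}$ for all large $i$. We first assume that a uniform $x$ exists.

For some $i_0\ge2$, the ideal $L^{i_0}$ has a topological basis $e_i\in L^i$ $(i\ge i_0)$ with $[x,e_i]=e_{i+1}$. Write
$$[e_i,e_j]=\sum_{s\ge0}c_s(i,j)\,e_{i+j+s}.$$
Each $c_s$ satisfies (P).

Suppose that $m\ge i_0$ and $L^m$ is not abelian. Let $s=s(m)$ be least such that $c_s(i,j)\ne0$ for some $i,j\ge m$. Give $e_i$ the degree $i+s$. The lowest terms of the Jacobi identity show that
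$$c(i+s,j+s)=c_s(i,j)\qquad(i,j\ge m)$$
defines an algebra of type $m+s$ with $c\ne0$. Call it the *leading algebra* of $L^m$. By Theorem A, one of the following three cases occurs.

### Case I: some $L^m$ is abelian

Take $m\ge i_0$ and identify $L^m$ with $F[[t]]$, so that $x$ acts as multiplication by $t$. The image $\mathfrak h$ of $L$ in $\operatorname{End}(L^m)$ is nilpotent. Its elements are continuous and raise the filtration. Those that commute with $t$ are therefore multiplications by elements of $tF[[t]]$.

Suppose that $t$ is not central in $\mathfrak h$. By nilpotency, there is $z\in\mathfrak h$ such that $f=[z,t]$ is nonzero and commutes with $t$. Then $[z,h]=fh'$ for every $h\in F[[t]]$. Inductively, every $(\operatorname{ad}z)^kt$ is a nonzero series without constant term. This contradicts nilpotency.

So $\mathfrak h$ is abelian, and $L^2$ centralizes $L^m$. Hence $[L^2,L^2]$ is an image of $\Lambda^2(L^2/L^m)$ and is finite-dimensional. This is conclusion 1.

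### Case II: some $L^m$ has leading algebra $W^N$

Now $L^m$ has a topological basis $(v_i)_{i\ge N}$, adapted to the filtration, with $[v_i,v_j]=(j-i)v_{i+j}+{}$higher terms. Suppose that for some $s\ge1$,
$$[v_i,v_j]=(j-i)v_{i+j}+\psi(i,j)v_{i+j+s}+\text{higher terms}.$$
Then $\delta\psi=0$, so $\psi=\delta g$ by Lemma 5(b). Replacing $v_i$ by $v_i+g(i)v_{i+s}$ removes $\psi$. Do this for $s=1,2,\dots$. The substitutions converge and identify $L^m$ with $\widehat W_{\ge N}$, compatibly with the filtrations.

Each element of $L$ acts on $\widehat W_{\ge N}$ as a derivation that raises the filtration. Apply Lemma 5(a) to its successive leading terms. It follows that this derivation is induced by a unique element of $\widehat W_{\ge1}$. We obtain a homomorphism $\phi\colon L\to\widehat W_{\ge1}$ that is the identity on $L^m$. Its kernel $Z$ meets $L^m$ trivially, so it is finite-dimensional.

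The image contains $\widehat W_{\ge N}$ and $\xi=\phi(x)$. Since $x$ is uniform, the coefficient of $E_1$ in $\xi$ is nonzero. Let $n\ge2$ be least such that the image contains an element with lowest term $E_n$. Applying $\operatorname{ad}\xi$ repeatedly shows that
$$\phi(L)=F\xi\oplus\widehat W_{\ge n}.$$

Automorphisms $\exp(\mu\operatorname{ad}E_i)$ with $i\ge2$ successively remove the terms $E_3,\dots,E_{n-1}$ from $\xi$. After an automorphism $E_i\mapsto\mu^iE_i$, the image is $\widehat W^n$ or $\widetilde W^n$. This is conclusion 2.

### Case III: for every $m\ge i_0$, the leading algebra of $L^m$ is $\mathfrak m_{m+s(m)}$

We show that this case is impossible. Put $o_i=i+s(i)\ge2$. The multiplication table of $\mathfrak m_{o_i}$ shows that $s(i+1)>s(i)$, and that there is $\ell_i\ne0$ with
$$[e_i,e_j]=\ell_i\,e_{j+o_i}+\text{higher terms}\qquad(j>i).$$

Since $s(i)\to\infty$, each $c_s$ vanishes for large $i,j$. By (P), $c_s(i,k)$ agrees with a polynomial $P_{i,s}(k)$ for large $k$. Define
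$$D_i=\sum_st^{i+s}P_{i,s}(\theta)\in\mathcal D .$$
The product in $\mathcal D$ is that of the operators $t^aP(\theta)\colon e_k\mapsto P(k)e_{k+a}$. Evaluating each coefficient at large $k$, the Jacobi identity gives
$$[t,D_i]=D_{i+1},\qquad[D_i,D_j]=\sum_sc_s(i,j)D_{i+j+s}.$$

We have $\operatorname{lt}D_i=\ell_it^{o_i}$. Put $\rho_j=\ell_{j+1}/\ell_j$ and $d_j=o_{j+1}-o_j-1\ge1$. Then
$$\omega(t,D_j)=\rho_jt^{d_j},\qquad\omega(D_i,D_j)=\prod_{r=j}^{j+o_i-1}\rho_rt^{d_r}\quad(i<j).$$
The second monomial has degree greater than $d_j$. So Lemma 6 for $(t,D_i,D_j)$ forces $d_i=d_j$ and $\rho_i/o_i=\rho_j/o_j$. Write $d_j=d$ and $\rho_j=\rho\,o_j$.

Now apply Lemma 6 to $(D_i,D_j,D_k)$ with $i<j<k$. The monomials $\omega(D_i,D_j)$ and $\omega(D_i,D_k)$ have degree $o_id$, while $\omega(D_j,D_k)$ has the larger degree $o_jd$. Thus $o_k\,\omega(D_i,D_j)=o_j\,\omega(D_i,D_k)$, which says
$$o_{j+1}\cdots o_{j+o_i-1}=o_{k+1}\cdots o_{k+o_i-1}.$$
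These products are nonempty, and the positive integers $o_r$ increase strictly. This is a contradiction.

### Removing the assumption on $x$

For each large $i$, the elements $x$ with $[x,L^i]\subseteq L^{i+2}$ form a hyperplane containing $L^2$. If $F$ is uncountable, countably many hyperplanes cannot cover $L/L^2$. So a uniform element exists.

In general, choose an uncountable extension $F'$ of $F$. Apply what we have proved to $\varprojlim\,(L/L^i)\otimes F'$. If Case I holds for this algebra, then $L^2$ centralizes some $L^m$, and conclusion 1 holds for $L$.

If Case II holds, some $x\in L$ has $\phi(x)\notin\widehat W_{\ge2}$, because $L$ spans the extended algebra modulo its derived algebra. This $x$ is uniform, so the argument above applies over $F$. Theorem B is proved. ∎

### Proof of Corollary C

Let $L$ have maximal class. A nonzero finite-dimensional ideal would contain a nonzero central element $z$. If $z\in L^i\setminus L^{i+1}$, then $L^{i+1}=L^{i+2}$, which is impossible. So the finite-dimensional ideals in Theorem B are zero.

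It remains to distinguish the listed algebras. Both $\widehat W^n$ and $\widetilde W^n$ have $L^i=\widehat W_{\ge n+i-1}$ for $i\ge2$, so they have maximal class. In both, $[L^2,L^2]=\widehat W_{\ge2n+3}$ has codimension $n+4$. This determines $n$.

An isomorphism $\widehat W^n\to\widetilde W^n$ would restrict to a filtration-preserving automorphism of $\widehat W_{\ge n+1}$. Its leading coefficients satisfy $\mu_{i+j}=\mu_i\mu_j$ for $i\ne j$, so $\mu_i=\mu^i$ for some $\mu$. By Lemma 5(a), the automorphism is a convergent product of the scaling $E_i\mapsto\mu^iE_i$ and maps $\exp(\lambda_s\operatorname{ad}E_s)$ with $s\ge1$.

It therefore extends to an automorphism of $\widehat W_{\ge1}$ that preserves $FE_1+\widehat W_{\ge3}$. This extension agrees with the given isomorphism, because $\widehat W_{\ge n+1}$ has zero centralizer in $\widehat W_{\ge1}$. But for $n\ge3$, the space $FE_1+\widehat W_{\ge3}$ contains $\widehat W^n$ and does not contain $E_1+E_2$. So no such isomorphism exists. ∎
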